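\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\epg}{\ensuremath{\eta\to\pi^0\gamma\gamma}}
\newcommand{\GD}{G_D^{\rm eff}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}
\begin{center}
{\LARGE The complete leading-order \epg\ amplitude in the three-flavor
Nambu--Jona-Lasinio model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the \epg\ amplitude in the three-flavor Nambu--Jona-Lasinio model
with $U_A(1)$ breaking, at leading order in $1/N_c$ and to all orders in
momenta and quark masses. Earlier calculations either truncate the momentum
expansion or omit a six-quark vertex that is needed for the Adler zero. Our
formula holds for any local chirally invariant interaction of the scalar and
pseudoscalar quark densities, and we extend it to vector and axialvector
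interactions. For the parameters at which the quark box gives 0.92 and
0.58 eV, the width becomes 0.25 and 0.14 eV. The measured values are
$0.33\pm0.03$ eV (A2) and $0.13\pm0.02$ eV (KLOE). We also prove a lower bound
on the width that is independent of the scalar exchange.
\end{abstract}

Spontaneously broken chiral symmetry makes the \epg\ amplitude vanish when the
pion is soft and the $u$ and $d$ quarks are massless. This Adler zero lies at
$m_{\gamma\gamma}^2=M_\eta^2$, not far from the decay region. In chiral
perturbation theory the tree amplitude starts only at $O(p^6)$, and higher
orders are large \cite{Ame}. A calculation from quark dynamics should therefore
keep both the zero and the full momentum dependence.

It must also contain the breaking of the $U_A(1)$ symmetry, which determines
the mass and the flavor content of the $\eta$. Nemoto, Oka and Takizawa
\cite{NOT} included it in the Nambu--Jona-Lasinio (NJL) model and evaluated the
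quark box. They found 0.58--0.92 eV for strong $U_A(1)$ breaking, in accord
with the data of that time. The measured width has since fallen by a factor of
about three or more.

In this paper we obtain the whole leading-order amplitude of that model
analytically. To our knowledge it is the first quark-model amplitude that
combines the full momentum dependence, dynamical $U_A(1)$ breaking and the
Adler zero. It lowers the prediction by a factor of about four without a new
parameter.

The lagrangian is
\begin{align}
{\cal L}={}&\bar\psi(i\slashed\partial-\hat m)\psi
+\frac{G_S}{2}\sum_{a=0}^{8}\left[(\bar\psi\lambda^a\psi)^2
+(\bar\psi i\gamma_5\lambda^a\psi)^2\right]\nonumber\\
&+G_D\left[\det\bar\psi_i(1+\gamma_5)\psi_j
+\det\bar\psi_i(1-\gamma_5)\psi_j\right].
\end{align}
By leading order we mean leading in $1/N_c$, with both interactions counted at
the order at which they enter the mean-field gap equation. We take all
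parameters from \cite{NOT}. The current and constituent $u,d$ masses are
$m=8$ MeV and $M=325$ MeV, the cutoff is $\Lambda=783$ MeV, and the pion-quark
coupling is $g_\pi=3.44$. The $\eta$ couples to $u$ and $d$ with strength
\begin{equation}
g_n=g_{\eta qq}(\cos\theta-\sqrt2\sin\theta)/\sqrt3 .
\end{equation}
Table 1 of \cite{NOT} lists $g_{\eta qq}$, the mixing angle $\theta$ and the
dimensionless coupling $G_S^{\rm eff}$ as functions of the dimensionless
six-quark coupling $\GD$. The $\eta\to\gamma\gamma$ width selects $\GD=0.7$,
and the $\eta$ mass selects $\GD=1.4$.

The two most precise measurements are
\begin{equation}
\Gamma_{\rm A2}=0.33\pm0.03\ {\rm eV},\qquad
\Gamma_{\rm KLOE}=0.13\pm0.02\ {\rm eV}.
\label{exp}
\end{equation}
The first is from \cite{A2}. The second follows from the branching ratio
$(0.98\pm0.11\pm0.14)\times10^{-4}$ \cite{KLOE} and a total width of 1.31 keV.
Their disagreement is unresolved \cite{Bal}.

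We use the variables
\begin{equation}
s=(k_1+k_2)^2,\quad t=(p_\pi+k_1)^2,\quad u=(p_\pi+k_2)^2,\quad
h=tu-M_\pi^2M_\eta^2 ,
\end{equation}
where $k_{1,2}$ are the photon momenta. Up to phases, the amplitudes for equal
and opposite photon helicities are written as $\kappa sF$ and $\kappa hB$, so
that
\begin{equation}
\frac{d^2\Gamma}{ds\,dt}=\frac{\kappa^2}{256\pi^3M_\eta^3}
\left(s^2F^2+h^2B^2\right),\qquad \kappa=\frac{\alpha g_\pi g_n}{2\pi}.
\label{rate}
\end{equation}
We shall find $F=K+rZ$, where $K$ and $Z$ are finite quark loops and only
$r(s)$ depends on the scalar channel. We first determine $r$, and then $K$, $Z$
and $B$. We assume $M_\eta<2M$ throughout.

At leading order the model is equivalent to the tree approximation for the
Euclidean action \cite{RA}
\begin{equation}
-N_c\sum_f\ln\det(\slashed D+S_f+i\gamma_5P_f)+\int U(S+iP-\hat m).
\end{equation}
The local function $U$ is the Legendre transform of the quark interaction with
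respect to the scalar and pseudoscalar densities. Only flavor-diagonal fields
are excited in our process. For $f=u,d$ we set
\begin{equation}
S_f+iP_f=m+(\rho+\delta_f)e^{i\phi_f},\qquad \rho=M-m .
\label{polar}
\end{equation}
Such a change of variables leaves on-shell amplitudes unchanged; it was used
for $\pi\pi$ scattering in \cite{Ber}. Since $U$ is chirally invariant, it does
not depend on the pion field $\phi_u-\phi_d$. In these variables, therefore,
every vertex with a pion comes from the $u$ and $d$ loops, whatever the
interaction is.

Parity and charge conjugation allow only the contact graph and scalar exchange
in the $s$ channel. Neither involves the part of the action with an $\epsilon$
tensor. The remaining part is one half of the action of the Dirac operator
multiplied by its adjoint. Per color and flavor it is
\begin{gather}
\Gamma_f=-\tfrac12\Tr\ln(H+M^2+V+W),\label{second}\\
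H=-D_\mu D_\mu+\tfrac i2\gamma_\mu\gamma_\nu F_{\mu\nu},\quad
V=S^2+P^2-M^2,\quad W=-\slashed\partial S+i\gamma_5\slashed\partial P ,
\nonumber
\end{gather}
where $D_\mu=\partial_\mu-iA_\mu$ and the charge is absorbed in $A_\mu$. To the
order needed, (\ref{polar}) gives
\begin{equation}
V=2M\delta+\delta^2-m(\rho+\delta)\phi^2,\quad
S=M+\delta-\tfrac12\rho\phi^2,\quad P=(\rho+\delta)\phi .
\label{fields}
\end{equation}
Without photons, the relevant terms of (\ref{second}) are
\begin{equation}
-2I_1V+VI_2V+\partial S\,I_2\,\partial S+\partial P\,I_2\,\partial P
-2I_3\,V\,\partial P\cdot\partial P .
\label{expand}
\end{equation}
Here $I_n$ is the scalar loop with $n$ propagators. With the covariant cutoff,
\begin{align}
16\pi^2I_1&=\Lambda^2-M^2\ln(1+\Lambda^2/M^2),\nonumber\\
16\pi^2I_2(p^2)&=\int_0^1dx\left[\ln\Big(1+\frac{\Lambda^2}{d_2}\Big)
-\frac{\Lambda^2}{\Lambda^2+d_2}\right],\\
16\pi^2I_3(s)&=\int_0^1 d^3x\,\delta\Big(1-\sum x_i\Big)
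\frac{\Lambda^4}{d_3(\Lambda^2+d_3)^2},\nonumber
\end{align}
where $d_2=M^2-x(1-x)p^2$ and
$d_3=M^2-x_1x_2M_\pi^2-x_1x_3M_\eta^2-x_2x_3s$.

Let $p_1$ and $p_2$ be the Euclidean momenta of the pion and the $\eta$, with
all momenta incoming. Then $p_1\cdot p_2=(t+u)/2$ and $k_1\cdot k_2=-s/2$. The
external field is $\rho\phi=\pm g_\pi e^{ip_1X}+g_ne^{ip_2X}$, with the upper
sign for $u$ and the lower for $d$. The terms of (\ref{expand}) quadratic in
$\phi$ give the pion mass condition
\begin{equation}
2mI_1=\rho M_\pi^2I_2(M_\pi^2).
\label{pion}
\end{equation}
The scalar field enters as $D\delta^2\pm g_\pi g_nY\delta$, so that only the
isovector mode $\delta_u=-\delta_d$ is excited. The five terms of
(\ref{expand}) give, in order,
\begin{align}
Y={}&\frac{4mI_1}{\rho^2}-\frac{8Mm}{\rho}I_2(s)+\frac{2s}{\rho}I_2(s)
\nonumber\\
&-\frac2\rho\left[M_\pi^2I_2(M_\pi^2)+M_\eta^2I_2(M_\eta^2)\right]
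+4M(t+u)I_3(s).
\label{Y}
\end{align}

To find $D$ we need the curvature of $U$. The gap equation gives the slope
$U'=4MI_1$ per color and flavor. By chiral invariance the curvature along
$P_u=-P_d$ is then $U'/\rho$. The curvatures of a Legendre transform are
inversely proportional to the effective four-quark couplings. In the pion and
$a_0$ channels these are $G_\pi=G_S+G'$ and $G_a=G_S-G'$, with
$G'\propto G_D\langle\bar ss\rangle$ \cite{Kle}. Hence
\begin{equation}
D(s)=(4M^2-s)I_2(s)+c,\qquad
c=2I_1\left(\frac M\rho\frac{G_\pi}{G_a}-1\right).
\label{D}
\end{equation}
Other interactions, such as eight-quark terms, change only the value of $c$ in
this formula.

The stationary point is $\delta=\mp g_\pi g_nY/2D$. By (\ref{fields}), the part
of $V$ bilinear in the two mesons is then $\pm2g_\pi g_nr$, with
$r=-m/\rho-MY/2D$. Using (\ref{pion}) we obtain
\begin{equation}
r(s)=-\frac m\rho+\frac M\rho\,
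\frac{M_\eta^2I_2(M_\eta^2)-(s-4Mm)I_2(s)-2M\rho(t+u)I_3(s)}{D(s)} .
\label{r}
\end{equation}
The quark box alone has $S=M$ and $V=P^2$, and so corresponds to $r=1$.

We now attach the photons. Let $G=(H+M^2)^{-1}$, and let $P_1$, $P_2$ be the
two plane waves in $P$. As $V$ has no term linear in the external mesons and
$\Tr GW=0$, the amplitude is the two-photon part of
\begin{equation}
-\tfrac12\Tr GV+\tfrac12\Tr\left[\slashed\partial P_1\,G\,
\slashed\partial P_2\,G\right].
\label{two}
\end{equation}
We write $G=\int_0^\infty dT\,e^{-T(H+M^2)}$ and use the path representation of
the heat kernel \cite{Sch}. A path from $X'$ to $X=X'+z$ is $X_a+\zeta(a)$,
where $X_a=X'+az$, $0\le a\le1$, and $\zeta$ is Gaussian with
\begin{equation}
\langle\zeta_\mu(a)\zeta_\nu(b)\rangle=2Tw\,\delta_{\mu\nu},\qquad
w=\min(a,b)\,[1-\max(a,b)] .
\end{equation}
Photon $j$ inserts
$\int da\,[i\epsilon_j\cdot(z+\dot\zeta)+T\sigma_j]e^{ik_j(X_a+\zeta)}$, with
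$\sigma_j=\slashed k_j\slashed\epsilon_j$. We choose both polarization vectors
orthogonal to $k_1$ and $k_2$. The component $p_\perp$ of $p_1$ in that plane
satisfies $sp_\perp^2=h$.

The Gaussian average gives the free kernel $(4\pi T)^{-2}e^{-z^2/4T}$, times
the straight Wilson line, times
\begin{equation}
1+T\sum_j\sigma_j\int da\,e^{ik_jX_a}+\int da\,db\,e^{ik_1X_a+ik_2X_b}R ,
\end{equation}
where
\begin{align}
R={}&(E-1)\left[-\epsilon_1\!\cdot\! z\;\epsilon_2\!\cdot\! z
+iT(\epsilon_1\!\cdot\! z\,\sigma_2+\epsilon_2\!\cdot\! z\,\sigma_1)\right]
\nonumber\\
&-2T\epsilon_1\!\cdot\!\epsilon_2\,E\,\partial_a\partial_bw
+T^2E\,{\cal P}(\sigma_1\sigma_2),\qquad E=e^{Tsw}.
\end{align}
The ordering ${\cal P}$ puts $\sigma_1$ on the left if $a>b$, and on the right
otherwise.

In the second term of (\ref{two}) the Wilson lines cancel. Let the two proper
times be $T=x\tau$ and $(1-x)\tau$, and put $y=x(1-x)$. The plane waves combine
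to $e^{iqz}$ with $q=p_1+ak_1+bk_2$, and
\begin{equation}
Q\equiv-q^2=M_\pi^2(1-a)(1-b)+ta(1-b)+ub(1-a)+M_\eta^2ab .
\end{equation}
The $z$ integration gives a factor $(4\pi\tau)^{-2}e^{y\tau Q}$ and the
replacements $z_\mu\to2iy\tau q_\mu$ and
$z_\mu z_\nu\to2y\tau\delta_{\mu\nu}-4y^2\tau^2q_\mu q_\nu$. We define
\begin{equation}
\Delta_0=M^2-yQ,\qquad \Delta_1=\Delta_0-xsw,\qquad
\int\equiv\int_0^1dx\,da\,db .
\end{equation}
The second term of (\ref{two}) is then
\begin{gather}
\mp\frac{g_\pi g_n}{32\pi^2}\int\int_0^\infty\frac{d\tau}{\tau}\,
e^{-\tau\Delta_0}\,{\cal T},\label{master}\\
{\cal T}=2\tr(\slashed p_1R\slashed p_2)
+y\tau^2\tr(\slashed p_1\sigma_1\slashed p_2\sigma_2
+\slashed p_1\sigma_2\slashed p_2\sigma_1).\nonumber
\end{gather}
The factor 2 counts the two lines that can carry both photons; their
contributions are related by reversing the trace. The terms with one $\sigma_j$
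follow from $\tr(\slashed p_1\sigma_j\slashed p_2)=-2s\,\epsilon_j\cdot p_1$.

For opposite helicities we have $\epsilon_1=\epsilon_2=\epsilon$,
$\epsilon^2=0$ and, up to a phase, $(\epsilon\cdot p_1)^2=h/2s$. Then
$\sigma_1\sigma_2=\sigma_2\sigma_1=0$ and
$\tr(\slashed p_1\sigma_1\slashed p_2\sigma_2)=2h$, so that
\begin{equation}
{\cal T}_{+-}=4h\tau^2\left\{y+2(E-1)\left[xy+(t+u)y^2/s\right]\right\}.
\label{Tpm}
\end{equation}
Since $\Delta_0$ is symmetric under $x\to1-x$, the first $y$ in the braces may
be replaced by $2xy$.

For equal helicities we may replace $\epsilon_{1\mu}\epsilon_{2\nu}$ by
$\delta^\perp_{\mu\nu}/2$, because $p_\perp$ is the only transverse vector. The
traces are
\begin{equation}
\tr(\slashed p_1\sigma_1\sigma_2\slashed p_2)=2st,\quad
\tr(\slashed p_1\sigma_2\sigma_1\slashed p_2)=2su,\quad
\tr(\slashed p_1\sigma_1\slashed p_2\sigma_2)=0 .
\end{equation}
From $\partial_aw\,\partial_bw=-w$ we have
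$E\,\partial_a\partial_bw=\partial_a\partial_b(E-1)/(Ts)+TswE$. We integrate by
parts in $a$ and $b$; there is no boundary term, as $w=0$ there. With
$z^2=z_\perp^2-4\,k_1\!\cdot\! z\;k_2\!\cdot\! z/s$, the part of $R$ without
$\sigma_j$ becomes $-(E-1)z^2/2-2T^2swE$. Thus
\begin{align}
{\cal T}_{++}={}&4\tau^2\left[x^2st_{ab}E+2xyh(E-1)\right]\nonumber\\
&-8(t+u)\left[\tau^2x^2swE+(E-1)(2y\tau+y^2\tau^2Q)\right],
\label{Tpp}
\end{align}
where $t_{ab}=t$ for $a>b$ and $t_{ab}=u$ for $a<b$. After the $\tau$
integration the last bracket is simplified by the identity
\begin{equation}
\frac{2y}{\Delta_1}+\frac{y^2Q+x^2sw}{\Delta_1^2}
=\frac{x^2M^2}{\Delta_1^2}
+\frac{\partial}{\partial x}\frac{xy}{\Delta_1}
\end{equation}
and by the same identity at $w=0$. The derivative integrates to zero.

The first term of (\ref{two}) needs $R$ only at $z=0$. There
$\tr R=2T^2sE(1-4w)$ for equal helicities, and $\tr R=0$ for opposite ones. The
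sum over color and flavor supplies a factor $3e^2(4/9-1/9)=e^2$, which
reproduces $\kappa$ in (\ref{rate}). Collecting the terms, we arrive at the
amplitude:
\begin{align}
F&=K+r(s)Z(s),\qquad Z(s)=\int_0^1da\,db\,\frac{1-4w}{M^2-sw},\label{F}\\
K&=\int x^2\left\{\frac{t_{ab}}{\Delta_1^2}
+2\left[(1-x)h-(t+u)M^2\right]N\right\},\label{K}\\
B&=2\int x^2(1-x)\left\{\frac1{\Delta_1^2}+(1-x)(t+u)N\right\},\label{B}
\end{align}
with $r$ from (\ref{r}) and
\begin{equation}
N=\frac1s\left(\frac1{\Delta_1^2}-\frac1{\Delta_0^2}\right)
=\frac{xw(\Delta_0+\Delta_1)}{\Delta_0^2\Delta_1^2}.
\end{equation}
The loops $K$, $B$ and $Z$ are finite and, as in \cite{NOT}, are not cut off.

The Adler zero is now explicit. For $m=0$ and $p_\pi\to0$ we have $t=u=h=0$ and
$s=M_\eta^2$, so both $K$ and $r$ vanish, for every value of $G_D$. The box
alone leaves $F=Z(M_\eta^2)>0$.

Adding the usual $a_0$ ladder does not repair this. That approximation uses the
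fields $S=M+\delta$ and $P$, and keeps $U$ only to second order. Equation
(\ref{expand}) then gives $Y=8MI_2(s)+4M(t+u)I_3$, and $r$ is replaced by
$r_{\rm lad}=1-MY/2D$. Comparing with (\ref{r}),
\begin{equation}
r-r_{\rm lad}=-\frac M\rho\,\frac{c-M_\eta^2I_2(M_\eta^2)}{D(s)} .
\label{six}
\end{equation}
This is the graph in which the six-quark vertex joins three separate loops: one
for the $a_0$, one for the pion, and one for the $\bar ss$ component of the
$\eta$. For $G_D=0$ we have $G_a=G_\pi$ and $M_\eta=M_\pi$, and (\ref{six})
vanishes by (\ref{pion}), as it must. The graph is lost if the determinant is
first reduced to an effective four-quark interaction.

To evaluate (\ref{K}) and (\ref{B}) it suffices to treat $a>b$, since the other
half follows from $t\leftrightarrow u$. With
$L=M_\eta^2b+t(a-b)+M_\pi^2(1-a)$ we have
\begin{equation}
\Delta_1=M^2-yL-x^2sw,\qquad \Delta_0=M^2-yL+ysw .
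\end{equation}
In the decay region $t\le M_\eta^2$ and $s+M_\pi^2\le M_\eta^2$. Hence
$y(L+sw)\le M_\eta^2/4$. With $x_1=xa$, $x_2=1-x$ and $x_3=x(1-a)$, which sum to
one, we also have
\begin{equation}
yL+x^2sw\le M_\eta^2\left[x_1x_2+x_3\max(x_1,x_2)\right]\le M_\eta^2/4 .
\end{equation}
Both denominators are therefore positive, and their expansions in $L$ and $sw$
converge absolutely on the whole Dalitz plot.

Let $H_{nk}(t)$ be the coefficient of $\nu^n$ in
$(1-t\nu)^{-1}[(1-M_\eta^2\nu)(1-M_\pi^2\nu)]^{-k-1}$. The Dirichlet integral
gives $\int_{a>b}da\,db\,L^nw^k=n!\,k!^2H_{nk}/(n+2k+2)!$, and the $x$ integrals
are beta functions. In units $M=1$ we find
\begin{align}
K&=tA_0(t)+2hN_1(t)-2(t+u)N_0(t)+(t\leftrightarrow u),\nonumber\\
B&=2A_1(t)+2(t+u)N_2(t)+(t\leftrightarrow u),
\end{align}
where, with $j=n+k$,
\begin{align}
A_p(t)&=\sum_{n,k\ge0}c^p_{nk}\,s^kH_{nk}(t),\qquad
c^p_{nk}=\frac{(j+1)!\,k!\,(n+p)!}{(2j+p+3)!},\nonumber\\
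N_p(t)&=\sum_{n\ge0,\,k\ge1}c^p_{nk}
\left[1-\frac{(-1)^k(j+2)!\,(j+p)!}{(n+2k+2)!\,(n+p)!}\right]
s^{k-1}H_{nk}(t).
\label{series}
\end{align}

Equation (\ref{B}) also gives a bound that needs no truncation. Its second term
is nonnegative. In the first term the weight $2x^2(1-x)$ has integral $1/6$,
and the averages of $y$, $x$, $w$ and $Q$ are $1/5$, $3/5$, $1/12$ and
$(M_\eta^2+M_\pi^2+t+u)/4$. The average of $\Delta_1$ is thus
$\bar\Delta=M^2-(M_\eta^2+M_\pi^2)/10$ at every point of the Dalitz plot.
Jensen's inequality gives $B\ge1/(6\bar\Delta^2)$.

Put $\lambda=[(M_\eta+M_\pi)^2-s](s_m-s)$ with $s_m=(M_\eta-M_\pi)^2$. Then
$t-u=\sqrt\lambda\cos\vartheta$ and $h=\frac14\lambda\sin^2\vartheta$, where
$\vartheta$ is the decay angle in the diphoton frame. It follows that
\begin{equation}
\Gamma\ge\frac{\kappa^2}{256\pi^3M_\eta^3}\,\frac1{1080\,\bar\Delta^4}
\int_0^{s_m}ds\,\lambda^{5/2},
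\label{bound}
\end{equation}
whatever the interaction and the regularization in the scalar channel. For our
parameters the right-hand side is $0.026\,g_n^2$ eV.

\begin{table}[t]
\caption{The functions in the amplitude, in units $M=1$. In addition,
$16\pi^2I_1=3.887$ and $16\pi^2I_2(M_\eta^2)=1.644$.}
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & $s=0$ & $s=s_m/2$ & $s=s_m$\\ \hline
$K$, $\cos^2\vartheta=0$   & 0.440 & 0.301 & 0.177\\
$K$, $\cos^2\vartheta=1/3$ & 0.489 & 0.315 & 0.177\\
$B$, $\cos^2\vartheta=0$   & 0.460 & 0.438 & 0.430\\
$B$, $\cos^2\vartheta=1/3$ & 0.476 & 0.443 & 0.430\\
$Z$                        & 0.667 & 0.701 & 0.742\\
$16\pi^2I_2$               & 1.065 & 1.174 & 1.314\\
$16\pi^2I_3$               & 0.575 & 0.642 & 0.733\\
$r$, $\GD=0.7$             & 0.061 & 0.043 & 0.020\\
$r$, $\GD=1.4$             & $-0.059$ & $-0.051$ & $-0.041$\\ \hline
\end{tabular}
\end{center}
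\end{table}

For the numerical values we use $M_\pi=135$ MeV and, following \cite{NOT},
$M_\eta=547$ MeV for all $\GD$. This is the pole mass of the model at
$\GD=1.4$. At other couplings it is an extrapolation, which preserves the Adler
zero. The pion data fix $G_\pi$ independently of $G_D$, so that
$G_a/G_\pi=2G_S^{\rm eff}/0.73-1$.

Table 1 was obtained by summing (\ref{series}) by hand, up to $n=12$ for the
leading values of $k$, with geometric estimates of the remainders. For example,
at $s=0$ and $t=u$ one has $A_0=0.3207$, $A_1=0.0981$, $N_0=0.0522$,
$N_1=0.01464$ and $N_2=0.00563$. Equation (\ref{rate}) becomes
\begin{equation}
\Gamma=0.1371\,g_n^2\left[1.462\langle F^2\rangle
+1.666\langle B^2\rangle\right]{\rm eV},
\end{equation}
where the two averages over the Dalitz plot have weights $s^2$ and $h^2$. We
interpolate Table 1 quadratically in $s$ and linearly in $\cos^2\vartheta$.
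This gives $\langle B^2\rangle=0.208$, $\langle K^2\rangle=0.077$,
$\langle KZ\rangle=0.192$ and $\langle Z^2\rangle=0.510$. For constant $r$,
\begin{equation}
\Gamma=g_n^2\,(0.0629+0.0770\,r+0.102\,r^2)\ {\rm eV}.
\label{quad}
\end{equation}

\begin{table}[t]
\caption{Decay widths in eV. $\Gamma_{+-}$ is the opposite-helicity part, and
$\Gamma$ is the complete result with $r(s)$ from (\ref{r}).}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\GD$ & $g_n$ & $G_a/G_\pi$ & box \cite{NOT} & $r=1$ & $\Gamma_{+-}$ &
$\Gamma$\\ \hline
0.4 & 2.42 & 0.64    & 1.42 & 1.42 & 0.28 & 0.42\\
0.5 & 2.23 & 0.56    & 1.20 & 1.20 & 0.24 & 0.34\\
0.6 & 2.08 & 0.48    & 1.04 & 1.04 & 0.20 & 0.29\\
0.7 & 1.95 & 0.40    & 0.92 & 0.92 & 0.18 & 0.25\\
1.0 & 1.71 & 0.12    & 0.71 & 0.71 & 0.14 & 0.18\\
1.4 & 1.55 & $-0.21$ & 0.58 & 0.58 & 0.11 & 0.14\\ \hline
\end{tabular}
\end{center}
\end{table}

The widths are shown in Table 2. We estimate the error from truncation and
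interpolation at about one percent; this is not a rigorous bound. As an
independent check, setting $r=1$ reproduces the numerical box integration of
\cite{NOT} to all published digits at the six couplings shown. The complete
amplitude gives
\begin{equation}
\Gamma(\epg)=0.25\ {\rm eV}\quad(\GD=0.7),\qquad
0.14\ {\rm eV}\quad(\GD=1.4).
\label{result}
\end{equation}
At $\GD=0.7$ the ladder approximation has $r_{\rm lad}\simeq0.53$, and
(\ref{quad}) gives 0.50 eV. The six-quark graph (\ref{six}) thus halves the
width.

Over the range $0.7\le\GD\le1.4$ the box lies far above both values in
(\ref{exp}), whereas the complete result lies between them. Strong $U_A(1)$
breaking is therefore compatible with the size of the width measured today.
KLOE agrees with the coupling that reproduces the $\eta$ mass. The central value
of A2 needs $\GD\simeq0.5$. Since the two ways of fixing $\GD$ lead to widths
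that differ by almost a factor of two, the model cannot decide between the
experiments.

Several calculations with hadronic degrees of freedom give similar widths. The
chiral unitary approach gives $0.33\pm0.08$ eV \cite{Oset}, and vector meson
dominance with the linear sigma model gives $0.18\pm0.01$ eV \cite{Esc}. The
dispersive analysis of Lu and Moussallam \cite{Lu} gives
$0.237^{+0.060}_{-0.043}$ eV, and they stress the sensitivity to the position
of the Adler zero. These works take radiative vector meson decays or two-photon
scattering data as input, and neither enters (\ref{result}). Our result does
not supersede them as a determination of the physical width, because it omits
meson loops and depends on $M$.

In the extended NJL model the decay was studied at $O(p^6)$ in
\cite{Bel,BLS,BFP}. The related process $\gamma\gamma\to\pi^0\pi^0$ is known to
all orders in momenta \cite{BFP,Bajc}, and it was pointed out in \cite{BFP} that
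the box is chirally symmetric only together with the scalar exchange. Bijnens,
Fayyazuddin and Prades \cite{BFP} could not carry the $\eta$ decay beyond
$O(p^6)$, because their model has no $U_A(1)$ breaking and hence no physical
$\eta$. Equations (\ref{r}) and (\ref{F})--(\ref{B}) remove this restriction.

The scalar exchange was dropped in \cite{NOT} because it had been found small
in \cite{Bel}. Table 1 shows that it is indeed small in the variables
(\ref{polar}). In those variables, however, the quark loop is essentially $K$,
and not the box $K+Z$.

The closest earlier work is that of Radzhabov and Volkov \cite{RV}. They
included the determinant interaction, the box, and scalar and vector exchange
with full momentum dependence, and obtained 0.53 and 0.45 eV numerically. They
reduce the determinant to a four-quark interaction, so their $a_0\eta\pi$ vertex
[Eq.~(9) of \cite{RV}] is the quark triangle alone. The graph that gives
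(\ref{six}), and with it the Adler zero, is absent from their amplitude.
Three-meson vertices induced by the determinant are known from bosonized studies
of strong decays \cite{OHH}. The box by itself is also known, numerically
\cite{Ng} and in terms of scalar integrals for Higgs pair production
\cite{PSZ}.

The cancellation changes the diphoton spectrum as well. At $\GD=0.7$ the box
gives $d\Gamma/ds=4.8$ eV/GeV$^2$ at $s=0$ and 6.1 eV/GeV$^2$ at
$s=s_m/2=0.085$ GeV$^2$. The complete amplitude gives 4.8 and 1.1 eV/GeV$^2$ at
these points, and 3.0 and 0.55 eV/GeV$^2$ at $\GD=1.4$. The value at $s=0$
depends only on $B$, so it tests the model independently of the scalar channel.
KLOE finds $1.96\pm0.37$ eV/GeV$^2$ for $s<0.011$ GeV$^2$, with a further
systematic error of 46\% \cite{KLOE}. The model lies above this value, and a
more precise measurement there could exclude our parameter sets.

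Finally we add a $U(3)\times U(3)$ symmetric vector and axialvector four-quark
interaction, as in \cite{BFP,RV}. Its auxiliary fields have a purely quadratic
potential, and they have two effects.

First, each external meson acquires a longitudinal axial component. A local
chiral rotation removes it from (\ref{second}) and multiplies (\ref{polar}) by
a phase $e^{i\chi}$. With $\xi=\phi+\chi$, the field $V$ is unchanged, while
$S=M+\delta-(\rho\xi^2+m\chi^2)/2$ and $P=(\rho+\delta)\xi+m\chi$. Let the
indices 1 and 2 denote the normalized pion and $\eta$ amplitudes on the $u$
quark, and define $g_\pi=\rho\xi_1+m\chi_1$ and $g_n=\rho\xi_2+m\chi_2$. Then
(\ref{D}) and (\ref{F})--(\ref{B}) still hold, and (\ref{expand}) gives
\begin{align}
r={}&-\frac{m\rho\phi_1\phi_2}{g_\pi g_n}-\frac{MY}{2D},\nonumber\\
g_\pi g_nY={}&4m\left[I_1-2M\rho I_2(s)\right]\phi_1\phi_2
+2sI_2(s)(\rho\xi_1\xi_2+m\chi_1\chi_2)\\
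&-2M_\pi^2I_2(M_\pi^2)g_\pi\xi_2-2M_\eta^2I_2(M_\eta^2)g_n\xi_1
+4M(t+u)I_3\,g_\pi g_n .\nonumber
\end{align}
For $m=0$ this coincides with (\ref{r}).

Second, a vector field $v_\mu$ is exchanged in the $t$ and $u$ channels. It
couples through the triangle vertex
$iN_cf_j\,\epsilon_{\mu\nu\alpha\beta}\,v_\mu\,\partial_\nu P_j\,
\partial_\alpha A_\beta/(4\pi^2M)$, where
\begin{equation}
f_j(t)=\frac{4M^2}{M_j^2-t}\left[\arcsin^2\frac{M_j}{2M}
-\arcsin^2\frac{\sqrt t}{2M}\right]+{\rm const},
\end{equation}
with $M_1=M_\pi$ and $M_2=M_\eta$. The constant depends on the prescription for
the anomaly of the auxiliary axial field, which is part of the definition of the
extended model \cite{BP}. In the $t$ channel the two $\epsilon$ tensors give the
determinant of the scalar products of $(p_1,k_1,\epsilon_1)$ with
$(p_2,k_2,\epsilon_2)$. It equals $-st/4$ for equal helicities and $-h/4$ for
opposite ones. If $D_V$ is the transverse ladder propagator of $v_\mu$, we
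therefore have
\begin{gather}
F\to F+t\,\Omega(t)+u\,\Omega(u),\qquad B\to B+\Omega(t)+\Omega(u),\nonumber\\
\Omega(t)=\frac{N_cf_1(t)f_2(t)D_V(t)}{8\pi^2M^2}.
\end{gather}
The Adler zero survives for any prescription. At low momenta (\ref{K}) and
(\ref{B}) reduce to $K=(t+u)/12M^4$ and $B=1/6M^4$, which has the same form with
$\Omega=1/12M^4$. This agrees with the similarity between the quark loop and
vector exchange noted in \cite{BDV}. Numbers for the extended model would
require a new fit of its parameters, which we have not made.

To summarize, we have derived the complete leading-order \epg\ amplitude of the
NJL model with $U_A(1)$ breaking, to all orders in momenta and quark masses.
Chiral symmetry requires both the scalar ladder and a six-quark graph through
the strange component of the $\eta$. Together they reduce the width from
0.58--0.92 eV to 0.14--0.25 eV and move the spectrum to low diphoton mass. The
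opposite-helicity amplitude is unaffected, supplies 70--80\% of the rate, and
obeys the bound (\ref{bound}). Meson loops, which enter at the next order in
$1/N_c$, remain to be included.

\end{document}
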